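\documentclass[english,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Rq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\sbbD}{\underline{\mathbb{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\crea}{\varepsilon^+}
\newcommand{\anni}{\varepsilon^-}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the energy image density property\\
and of the lent particle formula for Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

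\begin{abstract}
We give an elementary proof of the results of Bouleau and Denis on Poisson
functionals: the {\it lent particle formula} and the {\it energy image density}
property. The latter is obtained, for every local Dirichlet form with carr\'e du
champ, by testing the form against one explicit vector field, defined by a sum over
permutations. Neither the co-area formula nor the De Philippis--Rindler theorem is used.
\end{abstract}

\noindent{\bf AMS subject classifications:} Primary 60G57, 60H07; secondary 31C25, 60J45.\\
{\bf Keywords:} Poisson functionals, Dirichlet forms, energy image density,
lent particle formula, proximal map.

\section{Introduction}

The purpose of this article is to simplify the proof of the two results on which
the method of Bouleau and Denis \cite{BD} rests. Let $N$ be a Poisson measure on a
space carrying a local Dirichlet form with carr\'e du champ $\gamma$. The first result
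(\cite{BD}, Theorem 17, announced in \cite{B}) computes the gradient and the carr\'e du
champ on the Poisson space by adding a particle, differentiating with respect to it and
removing it:
$$F^\sharp=\int\anni\big((\crea F)^\flat\big)\,dN\odot\rho,\qquad
\Gamma[F]=\int\anni\big(\gamma[\crea F]\big)\,dN.$$
The second (\cite{BD}, Proposition 19) is the energy image density property (EID): an
$\R^d$-valued functional has an absolutely continuous law on the set where its carr\'e du
champ matrix is invertible. We prove both in full, in Theorems \ref{lent} and \ref{upper}.
We need neither the hypotheses (H1) and (H2) of \cite{BD}, nor the part of its hypothesis
(BC) which concerns the generator.

The deeper of the two is (EID), which Bouleau and Hirsch \cite{BH86} conjectured for all
local Dirichlet structures. It has been approached in two ways.

The first uses Federer's co-area formula and approximate differentiability in finite
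dimension, and then takes products. It is the way of Bouleau--Hirsch \cite{BH}, Song
\cite{Song} and \cite{BD} (see also Coquio \cite{Coq}), and it requires structural
assumptions on the state space.

The second is due to Eriksson-Bique and Murugan \cite{EM}, who proved the conjecture.
Both of their proofs rely on the theorem of De Philippis and Rindler \cite{DR} on singular
measures and normal currents, which is obtained by blow-up and weak-type estimates for
singular integrals. Other proofs of that theorem, or of related criteria, have been found
since. Arroyo-Rabasa and Aussedat \cite{AA} use quasiconvexity and a weak-$L^1$ Korn
inequality, and Bouafia and De Pauw \cite{BP} use a characterization of absolute continuity
by maximal functions.

We follow a more direct way. Given a compact Lebesgue-null set, we write down a smooth,
uniformly small vector field whose Jacobian matrix lies between $0$ and $I$ and has trace at
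least $1/3$ on the set. The trace bound comes from exchanging two particles in a finite sum.
Then (EID) follows from the chain rule and weak compactness in a Hilbert space. The whole
argument is contained in Lemma \ref{field} and Theorem \ref{EID}. The statement of that
theorem is the one of \cite{EM}, written for a $\sigma$-finite measure; our contribution is
the proof.

Several ingredients have a history. Testing the form against Lipschitz functions adapted to a
null set is the idea of the scalar case in \cite{BH} and of one of the proofs in \cite{EM}.
For singular measures, fields of a similar kind are derived from structure theory in \cite{EM}
and by De Masi and Marchese \cite{DM}. Our sum over permutations is a smoothed form of the
tropical Cramer rule \cite{RST}, which produces a maximum of $n+1$ affine functions with a
corner at $n$ given points. The exchange argument is the usual one in optimal assignment, and
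optimal transport was applied to positive matrix fields by Serre \cite{Serre}. The passage
from a convex function to a $1$-Lipschitz field is Moreau's proximal map \cite{Mor}. Maxima of
affine functions and the proximal relation also appear in G\'asp\'ar's recent solution of
Laczkovich's Lipschitz mapping problem \cite{Gas}. This is the closest construction known to
us, and we claim no priority for the use of proximal maps in such questions.

For the lent particle formula the gain is more modest. We keep the test functions, the gradient
and the auxiliary norm of \cite{BD}. But we check closability fibre by fibre, in the spirit of
\cite{AKR} and \cite{MR}, so that one limit gives both the form and the formula on its whole
domain. No pre-generator, integration by parts or Friedrichs extension is needed; they appear
only in \S\ref{same}, to verify that our structure is the one of \cite{BD}.

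\medskip
{\it \noindent Contents

1. Introduction

2. The energy image density property (EID)

3. The Dirichlet structure on the Poisson space and the lent particle formula

4. (EID) on the upper space and the local domain

5. An example.}

\section{The energy image density property (EID)}

By a {\it Dirichlet structure} $(X,\cX,\nu,\bd,\gamma)$ we mean a $\sigma$-finite measure space
with a local Dirichlet form $e[u,v]=\frac12\int\gamma[u,v]\,d\nu$, of domain $\bd$ dense in
$L^2(\nu)$ and with carr\'e du champ $\gamma$. Thus $\gamma:\bd\times\bd\to L^1(\nu)$ is
symmetric and bilinear, and $\gamma[u]=\gamma[u,u]\geq0$. We use only the following two
properties (Bouleau--Hirsch \cite{BH}, Chap.~I, \S6 for the second).

\medskip
\noindent\underline{Closedness (C)}. The space $\bd$ is complete for the norm
$(\|u\|^2_{L^2(\nu)}+e[u])^{1/2}$.

\smallskip
\noindent\underline{Functional calculus (F)}. If $U\in\bd^d$ and $\Phi:\R^d\to\R$ is $\cC^1$ and
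Lipschitz with $\Phi(0)=0$, then $\Phi(U)\in\bd$ and
$\gamma[\Phi(U),v]=\sum_i\partial_i\Phi(U)\,\gamma[U_i,v]$ for all $v\in\bd$.

\medskip
Conversely, a positive symmetric bilinear $\gamma$ with dense domain which satisfies (C) and (F)
defines a Dirichlet structure. Indeed, by (F), smooth contractions operate,
$e[\varphi(u),\psi(u)]=0$ when $\varphi'\psi'=0$, and
$2e[uv,u]-e[v,u^2]=\int v\gamma[u]\,d\nu$ for bounded $u,v\in\bd$.

Write $\gamma[U,U^t]$ for the matrix $(\gamma[U_i,U_j])_{i,j}$, which is a.e.\ positive
semi-definite, and $\lambda^d$ for Lebesgue measure. The structure satisfies (EID) if
$$U_*\big(\det\gamma[U,U^t]\cdot\nu\big)\ll\lambda^d\qquad
\mbox{for all $d\geq1$ and $U\in\bd^d$.}$$

\subsection{A vector field attached to finitely many balls}

\begin{Le}\label{field}
Let $x_1,\dots,x_n\in\R^d$ and $r>0$. There is a $\cC^\infty$ map $\Psi:\R^d\to\R^d$, with
symmetric Jacobian matrix $\Psi'$, such that
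$$|\Psi|\leq4\sqrt d\,(nr^d)^{1/d}\quad\mbox{and}\quad 0\leq\Psi'\leq I\quad\mbox{on }\R^d,$$
and $\tr\Psi'(x)\geq\frac13$ whenever $|x-x_i|\leq r$ for some $i$.
\end{Le}

\begin{proof}
The change of scale $\Psi\mapsto r\Psi(\cdot/r)$ reduces the statement to $r=1$. The grid
$\{0,4,\dots,4\lfloor n^{1/d}\rfloor\}^d$ has more than $n$ points. Choose distinct points
$p_0,\dots,p_n$ in it. Their norms are at most $4\sqrt d\,n^{1/d}$ and their mutual distances are
at least $4$.

a) {\it Construction.} For $y\in\R^d$ and a permutation $\sigma$ of $\{0,\dots,n\}$, put
$$W_y(\sigma)=\exp\Big(y\cdot p_{\sigma(0)}-\frac12\sum_{j=1}^n|x_j-p_{\sigma(j)}|^2\Big),
\qquad k(y)=\log\sum_\sigma W_y(\sigma).$$
Let $Q_y$ be the probability on permutations proportional to $W_y$. The gradient $m(y)$ of $k$ and
its Hessian $C(y)$ are the mean and the covariance matrix of $p_{\sigma(0)}$ under $Q_y$. In
particular $|m|\leq4\sqrt d\,n^{1/d}$ and $C\geq0$.

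For each $x$, the function $y\mapsto k(y)+\frac12|y-x|^2$ is strictly convex and tends to infinity.
It therefore has exactly one critical point $y(x)$, the solution of
$$x=y+m(y).$$
As $I+C$ is invertible, $y(\cdot)$ is smooth by the inverse function theorem. We set
$$\Psi(x)=m(y(x))=x-y(x),\qquad\mbox{so that}\qquad\Psi'(x)=I-\big(I+C(y(x))\big)^{-1}.$$
The bounds on $|\Psi|$ and $\Psi'$ follow. Moreover, if $c_1,\dots,c_d\geq0$ are the eigenvalues of
$C=C(y(x))$, then
\begin{equation}\label{trace}
\tr\Psi'(x)=\sum_j\frac{c_j}{1+c_j}\geq\frac{\tr C}{1+\tr C}.
\end{equation}

b) {\it Exchange of two particles.} Suppose $|x-x_i|\leq1$. Write $y=y(x)$, $m=m(y)$ and
$$A=\{\sigma:\ |p_{\sigma(0)}-m|\leq1\}.$$
Let $\sigma\in A$, and let $\sigma'$ be obtained from $\sigma$ by exchanging the values at $0$ and
at $i$. Put $p=p_{\sigma(0)}$ and $p'=p_{\sigma(i)}=p_{\sigma'(0)}$. Since $|p'-p|\geq4$, we have
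$\sigma'\notin A$. Since $y=x-m$,
\begin{align*}
\log\frac{W_y(\sigma')}{W_y(\sigma)}
&=y\cdot(p'-p)+\tfrac12|x_i-p'|^2-\tfrac12|x_i-p|^2\\
&=\tfrac12|p'-p|^2+(p'-p)\cdot\big((x-x_i)+(p-m)\big)\\
&\geq\tfrac12|p'-p|^2-2|p'-p|\ \geq\ 0.
\end{align*}
Thus $\sigma\mapsto\sigma'$ injects $A$ into its complement without decreasing the weights, and
$Q_y(A^c)\geq\frac12$. Hence $\tr C=\int|p_{\sigma(0)}-m|^2\,dQ_y\geq\frac12$, and (\ref{trace})
gives $\tr\Psi'(x)\geq\frac13$.
\end{proof}

\subsection{The case of a general structure}

\begin{Th}\label{EID}
Every Dirichlet structure satisfies (EID).
\end{Th}

\begin{proof}
Let $U\in\bd^d$, let $M=\gamma[U,U^t]$ and let $\ell\geq0$ be the least eigenvalue of $M$. The
functions $\ell$ and $\det M$ vanish on the same set, and $U_*(\ell\cdot\nu)$ is a finite, hence
inner regular, measure on $\R^d$. So it is enough to show that $\int_{\{U\in K\}}\ell\,d\nu=0$ for
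every non-empty compact set $K$ with $\lambda^d(K)=0$.

Tile $\R^d$ by cubes of diameter $r$, and let $n_r$ be the number of those which meet $K$. They lie
in the closed $r$-neighbourhood of $K$, whose measure tends to $0$, so $n_rr^d\to0$ as $r\to0$.
Lemma \ref{field}, applied to their centres, gives maps $\Psi_r$ with
$$\sup|\Psi_r|\to0,\qquad0\leq\Psi_r'\leq I,\qquad\tr\Psi_r'\geq\tfrac13\ \mbox{ on }K.$$
Put $V^r=\Psi_r(U)-\Psi_r(0)$. By (F), $V^r\in\bd^d$ and $\gamma[V^r_i]\leq\tr M$, so $(V_i^r)_r$ is
bounded in the Hilbert space $\bd$. Also $|V^r|\leq\min(|U|,2\sup|\Psi_r|)$, so $V^r\to0$ in
$L^2(\nu)$ by dominated convergence. Hence $0$ is the only weak cluster point of $V_i^r$ in $\bd$,
and $e[V^r_i,U_i]\to0$.

On the other hand, $\Psi_r'$ and $M-\ell I$ are positive semi-definite, so the trace of their
product is non-negative. By (F) again,
$$2\sum_{i=1}^de[V_i^r,U_i]=\int\tr\big(\Psi_r'(U)M\big)\,d\nu
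\geq\int\ell\,\tr\Psi'_r(U)\,d\nu\geq\frac13\int_{\{U\in K\}}\ell\,d\nu.$$
Letting $r\to0$ ends the proof.
\end{proof}

\begin{Rq}
This covers at once the (EID) statements of \cite{BD}, Part 2, for finite-dimensional structures,
their products and their images.
\end{Rq}

\section{The Dirichlet structure on the Poisson space and the lent particle formula}

The data are those of \cite{BD}. The {\it bottom structure} $(X,\cX,\nu,\bd,\gamma)$ is a Dirichlet
structure in which points are measurable and $\nu$-negligible. It comes with a probability space
$(R,\mathcal R,\rho)$ and a {\it gradient}, that is, a linear map $u\mapsto u^\flat$ from $\bd$ to
$L^2(\nu\times\rho)$ such that, for $\Phi$ and $U$ as in (F),
$$\int u^\flat\,d\rho=0,\qquad\int(u^\flat)^2\,d\rho=\gamma[u],\qquad
\Phi(U)^\flat=\sum_i\partial_i\Phi(U)\,U_i^\flat.$$
A gradient exists when $\bd$ is separable (\cite{BH}, ex.~5.9, p.~242), as is assumed in \cite{BD}.
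By (C), it is a closed operator on $L^2(\nu)$.

The {\it upper space} $(\Omega,\cA,\bbP)$ is the space of countable sums $w$ of Dirac masses
$\varepsilon_x$ on $X$, with the $\sigma$-field generated by $N(w)=w$ and the Poisson law of
intensity $\nu$. We write $\tN=N-\nu$ and $\bbP_N=\bbP(dw)\,w(dx)$.

\subsection{Two lemmas}

The first lemma is the local case of a classical property of extended Dirichlet spaces (see
\cite{FOT}, \S1.5, and \cite{Sch}).

\begin{Le}\label{ae}
If $u_n\in\bd$, $u_n\to0$ $\nu$-a.e.\ and $u_n^\flat\to g$ in $L^2(\nu\times\rho)$, then $g=0$.
\end{Le}

\begin{proof}
Let $h\in\bd$ and $\theta=\tanh$. By dominated convergence, $v_n=\theta(h)\theta(u_n)\in\bd$ tends
to $0$ in $L^2(\nu)$, and
$$v_n^\flat=\theta'(h)\theta(u_n)\,h^\flat+\theta(h)\theta'(u_n)\,u_n^\flat
\longrightarrow\theta(h)\,g\quad\mbox{in }L^2(\nu\times\rho).$$
As $\flat$ is closed, $g=0$ on $\{h\neq0\}\times R$. As $\bd$ is dense and $\nu$ is $\sigma$-finite,
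countably many sets $\{h\neq0\}$ cover $X$ up to a null set.
\end{proof}

Let $\bd_e$ be the space of $\nu$-a.e.\ limits $u$ of sequences $u_n\in\bd$ for which $u_n^\flat$
converges in $L^2(\nu\times\rho)$. By the lemma, $u^\flat=\lim u_n^\flat$ and
$\gamma[u]=\int(u^\flat)^2d\rho$ are well defined on $\bd_e$.

For a function $G$ on $\Omega\times X$, put
$$\crea G(w,x)=G(w+\varepsilon_x,x),\qquad\anni G(w,x)=G(w-\varepsilon_x,x),$$
the latter when $x$ is a point of $w$. Since $\nu$ is diffuse, these agree with the operators of
\cite{BD}, $\bbP\times\nu$-a.e.\ and $\bbP_N$-a.e.\ respectively. The second lemma is Mecke's formula
\cite{Mec}.

\begin{Le}\label{mecke}
For every measurable $G\geq0$, $\ \int G\,d\bbP_N=\E\int\crea G\,d\nu$. Hence $\crea$ is an isometry
of $L^2(\bbP_N\times\rho)$ onto $L^2(\bbP\times\nu\times\rho)$, with inverse $\anni$.
\end{Le}

\begin{proof}
If $\nu$ is finite, both sides are equal to
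$$e^{-\nu(X)}\sum_{n\geq1}\frac1{(n-1)!}\int
G(\varepsilon_{x_1}+\dots+\varepsilon_{x_n},x_n)\,\nu(dx_1)\cdots\nu(dx_n).$$
In general, cut $X$ into sets of finite measure and apply this to each of them, keeping fixed the
independent part of $N$ outside it.

The map $(w,x)\mapsto(w+\varepsilon_x,x)$ generates $\cA\otimes\cX$, because
$w(B)=(w+\varepsilon_x)(B)-\mathbf1_B(x)$. So every measurable $G$ is of the form $\crea G'$ with $G'$
measurable, and then $G'(w,x)=\anni G(w,x)$ whenever $x$ is a point of $w$. The variable of $R$ is
only a parameter.
\end{proof}

A $\bbP$-null set $A$ satisfies $\bbP_N(A\times X)=0$. So for a random variable $F$, defined
$\bbP$-a.s., the difference
$$DF=\crea F-F$$
is defined $\bbP\times\nu$-a.e. For instance $D\tN(f)=f$ for $f\in L^1\cap L^2(\nu)$, and then for
$f\in L^2(\nu)$ by taking a.e.\ limits.

\subsection{Test functions and the auxiliary space}

Fix a linear subspace $H$ of $\bd$. Let $\cD_0$ be the real vector space spanned by $\cos\tN(f)$ and
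$\sin\tN(f)$, $f\in H$. It is an algebra of bounded functions. We compute with complex exponentials,
extending linear maps by linearity and forms by sesquilinearity.

\medskip
\noindent\underline{Hypothesis (D)}. The space $\cD_0$ is dense in $L^2(\bbP)$.

\medskip
This is part of hypothesis (BC) of \cite{BD}. It always holds for $H=\bd$: the map
$f\mapsto e^{i\tN(f)}$ is continuous from $L^2(\nu)$ to $L^2(\bbP)$, and the exponentials of simple
functions are total by uniqueness of Fourier transforms.

For $F\in\cD_0$ we have $DF\in\cD_0\otimes\bd$, since $De^{i\tN(f)}=e^{i\tN(f)}(e^{if}-1)$. We may
therefore let $\flat$ act on the variable $x$ and define
\begin{equation}\label{T}
TF=\anni\big((DF)^\flat\big)\in L^2_0(\bbP_N\times\rho),
\end{equation}
where $L^2_0$ is the closed subspace of functions whose $\rho$-integral vanishes. This definition
does not refer to any representation of $F$. From
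$(De^{i\tN(f)})^\flat=\crea(ie^{i\tN(f)}f^\flat)$ we get
\begin{equation}\label{Texp}
Te^{i\tN(f)}=ie^{i\tN(f)}f^\flat,
\end{equation}
so $T$ satisfies the Leibniz rule on $\cD_0$. We put
\begin{equation}\label{Gamma}
\Gamma[F,G]=\int_X\int_RTF\;TG\,d\rho\,dN,\qquad\cE[F,G]=\tfrac12\E\,\Gamma[F,G].
\end{equation}
In particular $\Gamma[e^{i\tN(f)},e^{i\tN(g)}]=e^{i\tN(f-g)}N(\gamma[f,g])$.

Fix $\eta>0$ on $X$ with $N(\eta)\in L^2(\bbP)$, that is, $\eta\in L^1\cap L^2(\nu)$. As in
\cite{BD}, let $\sbbD$ be the completion of $\cD_0\otimes\bd$ for the norm
$$\|G\|_{\sbbD}=\|G^\flat\|_{L^2(\bbP\times\nu\times\rho)}+\|G\|_{L^1(\bbP\times\eta\nu)}.$$

\begin{Pro}\label{aux}
The natural map $\sbbD\to L^1(\bbP\times\eta\nu)$ is injective. If $G\in\sbbD$, then for almost every
$w$ the function $G(w,\cdot)$ belongs to $\bd_e$, and its gradient is $G^\flat(w,\cdot,\cdot)$.
\end{Pro}

\begin{proof}
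Let $(G_n)$ be a Cauchy sequence in $\cD_0\otimes\bd$, with $G_n\to G$ in $L^1$ and $G_n^\flat\to g$
in $L^2$. Along a subsequence, for almost every $w$, we have $G_n(w,\cdot)\to G(w,\cdot)$ $\nu$-a.e.\
and $G_n^\flat(w,\cdot,\cdot)\to g(w,\cdot,\cdot)$ in $L^2(\nu\times\rho)$. So $G(w,\cdot)\in\bd_e$,
with gradient $g(w,\cdot,\cdot)$. If $G=0$, then $g=0$ by Lemma \ref{ae}.
\end{proof}

Finally, enumerate the points $x_j$ of $N$ as in the usual construction of a Poisson measure. Give
them marks $r_j$ which are i.i.d.\ with law $\rho$ and are defined on an independent space
$(\hat\Omega,\hat\bbP)$, and let $N\odot\rho=\sum_j\varepsilon_{(x_j,r_j)}$. For
$G\in L^2_0(\bbP_N\times\rho)$, the terms of $\int G\,dN\odot\rho=\sum_jG(N,x_j,r_j)$ are independent
and centred under $\hat\bbP$. So the series converges in $L^2(\bbP\times\hat\bbP)$, and
\begin{equation}\label{marks}
\hat\E\Big(\int G\,dN\odot\rho\Big)^2=\int_X\int_RG^2\,d\rho\,dN\qquad\bbP\mbox{-a.s.}
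\end{equation}

\subsection{The upper structure and the lent particle formula}

Since $F(w)$ does not depend on $x$, we write $(\crea F)^\flat$ and $\gamma[\crea F]$ for
$(DF)^\flat$ and $\gamma[DF]$. This is the convention $1^\flat=0$ of \cite{BD}.

\begin{Th}\label{lent}
Assume (D). The form $\cE$ is closable. If $\bbD$ is the domain of its closure, then $\Gamma$ extends
to $\bbD$ and $(\Omega,\cA,\bbP,\bbD,\Gamma)$ is a Dirichlet structure. The three maps
$$\bbD\ \xrightarrow{\ \crea-I\ }\ \sbbD\ \xrightarrow{\ \anni((\cdot)^\flat)\ }\
L^2_0(\bbP_N\times\rho)\ \xrightarrow{\ \int\cdot\;dN\odot\rho\ }\ L^2(\bbP\times\hat\bbP)$$
are continuous, and their composition $\sharp$ is a gradient for this structure. Thus, for every
$F\in\bbD$,
$$F^\sharp=\int_{X\times R}\anni\big((\crea F)^\flat\big)\,dN\odot\rho,\qquad
\Gamma[F]=\hat\E(F^\sharp)^2=\int_X\anni\big(\gamma[\crea F]\big)\,dN.$$
\end{Th}

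\begin{proof}
a) {\it Closure.} By Lemma \ref{mecke}, for every $F\in L^2(\bbP)$,
\begin{equation}\label{L1}
\|DF\|_{L^1(\bbP\times\eta\nu)}\leq\E[|F|N(\eta)]+\E|F|\;\E N(\eta)
\leq2\|N(\eta)\|_{L^2}\|F\|_{L^2},
\end{equation}
and for $F\in\cD_0$,
\begin{equation}\label{L2}
\|(DF)^\flat\|^2_{L^2(\bbP\times\nu\times\rho)}=\|TF\|^2_{L^2(\bbP_N\times\rho)}=2\cE[F].
\end{equation}
Let $F_n\in\cD_0$ be Cauchy for $\cE$ and converge to $F$ in $L^2(\bbP)$. By (\ref{L1}) and
(\ref{L2}), $(DF_n)$ is Cauchy in $\sbbD$ and tends to $DF$ in $L^1(\bbP\times\eta\nu)$. By
Proposition \ref{aux}, $DF\in\sbbD$ and $TF_n\to\anni((DF)^\flat)$. This limit is $0$ if $F=0$.

So $T$ and $\cE$ are closable, and the closure of $T$ is given by (\ref{T}) on the whole of $\bbD$. We
define $\Gamma$ on $\bbD$ by (\ref{Gamma}); then (C) holds, and (\ref{L2}) remains true on $\bbD$. The
first map of the statement is continuous by (\ref{L1}) and (\ref{L2}), the second by Lemma
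\ref{mecke} and the third by (\ref{marks}). The formulas for $\Gamma[F]$ follow from (\ref{T}),
(\ref{Gamma}) and (\ref{marks}).

b) {\it Functional calculus.} We claim that for $F\in\bbD^d$ and $\Phi$ Lipschitz and $\cC^1$,
\begin{equation}\label{chain}
\Phi(F)\in\bbD\quad\mbox{and}\quad T\Phi(F)=\sum_i\partial_i\Phi(F)\,TF_i.
\end{equation}
If $F\in\cD_0^d$, then (\ref{chain}) holds for polynomials by the Leibniz rule. Approximate $\Phi$ and
its first derivatives by polynomials, uniformly on a cube containing the range of $F$. As $T$ is
closed, (\ref{chain}) holds for $\Phi$.

For general $F$, take $F^n\in\cD_0^d$ tending to $F$ in $\bbD^d$ and almost surely. Then
$\Phi(F^n)\to\Phi(F)$ in $L^2(\bbP)$, and $\partial_i\Phi(F^n)\to\partial_i\Phi(F)$ boundedly and
$\bbP_N$-a.e. Closedness of $T$ gives (\ref{chain}) again.

The factors $\partial_i\Phi(F)$ depend only on $w$, so they come out of the integrals against
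$d\rho\,dN$ and $dN\odot\rho$. This gives (F) for $\Gamma$ and the chain rule for $\sharp$.
\end{proof}

\begin{Rq}\label{linear}
Letting $t\to0$ in $t^{-1}\sin\tN(tf)$ and using (\ref{Texp}), we get $\tN(f)\in\bbD$ and
$T\tN(f)=f^\flat$ for $f\in H$, hence for $f$ in the closure of $H$ in $\bd$. For such $f$,
$\Gamma[\tN(f)]=N(\gamma[f])$.
\end{Rq}

\subsection{Link with the Friedrichs construction}\label{same}

Let $a$ be the generator of the bottom structure. Hypothesis (BC) of \cite{BD} asks, in addition to
(D), that $H\subset\cD(a)\cap L^1(\nu)$ and that $\gamma[f]\in L^2(\nu)$ for $f\in H$. The upper form
is defined there from the Friedrichs extension of
$$A_0e^{i\tN(f)}=e^{i\tN(f)}\big(i\tN(a[f])-\tfrac12N(\gamma[f])\big),\qquad f\in H.$$

\begin{Pro}
Under (BC), this form is $(\bbD,\cE)$.
\end{Pro}

\begin{proof}
Let $f,g\in H$, $u=f-g$ and $c=\E e^{i\tN(u)}$. By Lemma \ref{mecke},
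$$\E[e^{i\tN(u)}N(h)]=c\int e^{iu}h\,d\nu,\qquad\E[e^{i\tN(u)}\tN(h)]=c\int(e^{iu}-1)h\,d\nu,$$
the first for $h\in L^1(\nu)$, and the second for $h\in L^1\cap L^2(\nu)$, hence for $h\in L^2(\nu)$.
By (F), $\int(e^{iu}-1)a[f]\,d\nu=-\frac i2\int e^{iu}\gamma[u,f]\,d\nu$. Therefore
\begin{align*}
-\E\big[A_0e^{i\tN(f)}\cdot e^{-i\tN(g)}\big]
&=\frac c2\int e^{iu}\big(\gamma[f]-\gamma[u,f]\big)\,d\nu\\
&=\frac c2\int e^{iu}\gamma[f,g]\,d\nu=\cE[e^{i\tN(f)},e^{i\tN(g)}].
\end{align*}
So $A_0$ is the restriction to $\cD_0$ of the generator of $(\bbD,\cE)$. Since $\cD_0$ is dense in
$\bbD$, this generator is the Friedrichs extension of $A_0$.
\end{proof}

The gradient of \cite{BD} is the continuous extension of the restriction of $\sharp$ to $\cD_0$, so it
also coincides with ours.

\section{(EID) on the upper space and the local domain}

No further assumption on the bottom structure is needed.

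\begin{Th}\label{upper}
Assume (D). The upper structure satisfies (EID). That is, for every $F\in\bbD^d$, the image by $F$ of
the restriction of $\bbP$ to the set where the matrix
$$\Gamma[F,F^t]=\int_X\anni\big(\gamma[\crea F,\crea F^t]\big)\,dN$$
is invertible is absolutely continuous with respect to $\lambda^d$.
\end{Th}

\begin{proof}
By Theorem \ref{lent} and polarization, the upper structure is a Dirichlet structure with this carr\'e
du champ matrix. Theorem \ref{EID} applies to it.
\end{proof}

We close this part with two consequences of the case $d=1$.

First, the chain rule $\varphi(F)^\sharp=\varphi'(F)F^\sharp$ holds for $F\in\bbD$ and every Lipschitz
$\varphi:\R\to\R$. Indeed, the mollifications $\varphi_n$ of $\varphi$ converge uniformly, and
$\varphi_n'\to\varphi'$ boundedly and $\lambda^1$-a.e. So $\varphi_n'(F)\to\varphi'(F)$ a.s.\ on
$\{\Gamma[F]>0\}$, while $F^\sharp=0$ elsewhere. Closedness of $\sharp$ gives the result.

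Second, $\Gamma[G]=0$ a.s.\ on $\{G=0\}$ for $G\in\bbD$. Suppose that $F=F^n\in\bbD^d$ on $A_n$, where
countably many sets $A_n\in\cA$ cover $\Omega$ up to a null set. This includes the spaces
$\bbD_{loc}$ and $\bbD_{LOC}$ of \cite{BD}. Then $\Gamma[F,F^t]$ is consistently defined as
$\Gamma[F^n,(F^n)^t]$ on $A_n$. Applying Theorem \ref{upper} to each $F^n$ gives
$F_*(\det\Gamma[F,F^t]\cdot\bbP)\ll\lambda^d$.

\section{An example}

We illustrate the two theorems with compensated integrals over an arbitrary bottom structure, possibly
of infinite dimension. Take $H=\bd$.

\begin{Pro}
Let $f\in\bd^d$ satisfy $\nu(\gamma[\xi\cdot f]>0)=+\infty$ for every $\xi\in\R^d\setminus\{0\}$. Then
$\tN(f)$ has a density on $\R^d$.
\end{Pro}

\begin{proof}
By Remark \ref{linear}, the carr\'e du champ matrix of $\tN(f)$ is $N(M)$, where $M=\gamma[f,f^t]$.
The measure $N$ has the law of $N_1+\dots+N_d$, where the $N_j$ are independent Poisson measures of
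intensity $\nu/d$. Let $E_0=\R^d$ and let $E_j$ be the kernel of $N_1(M)+\dots+N_j(M)$. These spaces
decrease, since $M\geq0$.

Fix $N_1,\dots,N_{j-1}$, and suppose that $E_{j-1}$ contains some $\xi\neq0$. Almost surely $N_j$ has
a point in $\{\xi^tM\xi>0\}$, and then $\xi\notin E_j$. Thus $E_d=\{0\}$ almost surely, and Theorem
\ref{upper} concludes.
\end{proof}

\end{document}
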